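\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lev}{\operatorname{lev}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\begin{center}{\Large\bf On irreducible integrable modules\\[2mm]
for quantum affine algebras of type $A$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the irreducible integrable modules for the quantum affine algebra
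$U_q(\widehat{\mathfrak{sl}}_{n+1})$, with $q$ transcendental, making no assumption on
weight spaces or on growth. They are exactly the tensor products of a finite-dimensional
irreducible module with an irreducible integrable highest or lowest weight module.
The proof adapts Li's factorization of a representation of an affine Lie algebra into a
restricted part and an evaluation part.
\end{abstract}

\section{Introduction}

An affine Lie algebra (without the degree derivation) has two familiar kinds of irreducible
integrable modules: the highest or lowest weight modules, and the finite-dimensional
evaluation modules (see [C]). Chari and Pressley [CP1] found that the tensor product of a
module of the first kind with one of the second kind is again irreducible. Li [Li] then
characterized these tensor products, in the highest weight case, by a condition on the
currents $a(x)$: there should be a nonzero polynomial $p(x)$ for which every series
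$p(x)a(x)w$ is lower truncated.

Let $U$ be the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_{n+1})$ without the degree
operator. Its integrable highest weight modules $V(\Lambda)$ and lowest weight modules
$V(-\Lambda)$ are described in [Lu], and its finite-dimensional irreducible modules in [CP2].
Integrable modules of level zero generated by an extremal vector were analyzed in [CP3], [K2]
and [BN]. With the degree operator added, the irreducible integrable modules with
finite-dimensional weight spaces were classified in [CG]. Each of these results starts from a
finiteness condition. As far as we know, the problem of finding {\em all} irreducible
integrable $U$-modules has remained open, even for $n=1$. Its difficulty lies in the modules
$V(\lambda)\otimes V(-\mu)$. Every irreducible integrable module is a quotient of one of
them, and in general they have no extremal vector from which to start.

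In this paper we solve this problem for all $n\ge1$ and transcendental $q$. We prove that the
irreducible integrable $U$-modules are exactly the modules $F\otimes V(\Lambda)$ and
$F\otimes V(-\Lambda)$ with $F$ finite-dimensional and irreducible, and that $F$ and
$\pm\Lambda$ are determined by the module (Theorem \ref{main}). In particular, every
irreducible integrable module of level zero is finite-dimensional.

The guiding idea is taken from [Li]. There each current is split into a restricted part and a
part annihilated by $p(x)$, and the tensor factors are recovered from the two parts. We also
split the currents, but we must allow three parts, belonging to $0$, to $\infty$ and to
$\C^\times$, and we are given no polynomial. Its role is played by a {\em gap}, that is, a long
interval of modes annihilating one vector. We show that every integrable module contains a
vector with a gap such that the modes on one side satisfy precisely the relations of some
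$V(\lambda)$, and those on the other side precisely the relations of some $V(-\mu)$. Our
factorization theorem turns this into a homomorphism to $L\otimes V(\lambda)\otimes V(-\mu)$,
where $L$ is the evaluation part. Irreducibility then forces $\lambda=0$ or $\mu=0$.

The relations in question are those of the principal subspaces of Feigin and Stoyanovsky [FS],
in the type $A$ form of Primc [P1], [P2]; for quantum $\widehat{\mathfrak{sl}}_2$ see [DF].
We derive them from an identity of Garland type [G], and we compare them for different weights
by a step modeled on the recursions of [CLM]. This comparison is special to type $A$, and we do
not obtain the classification for the other affine types.

In Section 2 we prove that the modules $F\otimes V(\pm\Lambda)$ are irreducible and we set up
the modes. In Section 3 we construct the vectors with a gap. In Section 4 we prove the
factorization theorem and the classification.

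\section{The modules $F\otimes V(\pm\Lambda)$ and the algebra $\N$}

In this section we fix notation, establish the easy half of the classification, and introduce a
subalgebra $\N$ of $U$ generated by the modes of $n$ currents.

Fix $n\ge1$ and a transcendental $q\in\C$. The algebra $U$ has Chevalley generators
$e_i,f_i,K_i^{\pm1}$ $(i\in\Z/(n+1))$ and coproduct
$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\quad \Delta f_i=f_i\otimes K_i^{-1}+1\otimes f_i,
\quad\Delta K_i=K_i\otimes K_i.$$
We use the standard subalgebras $U^\pm$, $U^0$, $U^{\ge0}$, $U^{\le0}$. A {\em weight} is an
element $\lambda=\sum\lambda_i\Lambda_i$ with $\lambda_i\in\Z$, and its {\em level} is
$\lev\lambda=\sum\lambda_i$. All modules are direct sums of weight spaces, with $K_i$ acting
as $q^{\lambda_i}$ in weight $\lambda$. A module is {\em integrable} if all $e_i$ and $f_i$
act locally nilpotently.

The algebra $U$ and the modules $V(\pm\Lambda)$ carry a finer grading by
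$Q=\bigoplus\Z\alpha_i$, which we call the {\em degree}. Put $Q^+=\sum\Z_{\ge0}\alpha_i$ and
$\delta=\sum\alpha_i$. For $\gamma=\sum c_i\alpha_i$ set
$$\langle\lambda,\gamma\rangle=\sum c_i\lambda_i,\qquad \hgt\gamma=\sum c_i,\qquad
\chi(\gamma)=c_1-c_0 .$$
We call $\chi$ the {\em charge}. Since $\chi(\delta)=0$, two weights differing by an element of
$Q$ have a well defined difference of charges. For homogeneous $X$ in $U^{\ge0}$ or $U^{\le0}$
we write $|X|=|\hgt\deg X|$.

If $\K$ is a submodule of $X\otimes Y$, the vectors $(1\otimes\xi)y$ with $y\in\K$ and
$\xi\in Y^*$ are called the {\em components} of $\K$. They span a submodule of $X$, because the
antipode is bijective.

We recall that a finite-dimensional irreducible $U$-module stays irreducible over $U^{\ge0}$
and over $U^{\le0}$ ([Bo], [HJ, Proposition 3.5]). This gives the following quantum form of the
theorem of [CP1].

\begin{thm}\label{irr}
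Let $F$ be a finite-dimensional irreducible $U$-module and $\Lambda$ a dominant weight. Then
$F\otimes V(\pm\Lambda)$ is irreducible and integrable, and it determines $\pm\Lambda$ and the
isomorphism class of $F$.
\end{thm}

\begin{proof}
The level determines the sign when $\Lambda\neq0$. We treat $V(\Lambda)$; for $V(-\Lambda)$ use
$U^{\le0}$ in place of $U^{\ge0}$. As a $U^{\ge0}$-module, $F\otimes V(\Lambda)$ is locally
finite, with composition factors $F\otimes\C_\gamma$, where $\C_\gamma$ is one-dimensional of
weight $\gamma$. Let $E\cong F\otimes\C_\gamma$ be an irreducible $U^{\ge0}$-submodule. Its
inclusion corresponds to a $U^{\ge0}$-map $F^\vee\otimes F\otimes\C_\gamma\to V(\Lambda)$,
where $F^\vee$ is the appropriate dual.

The composition factors of the source are of the form $F'\otimes\C_\gamma$ with $F'$ an
irreducible $U$-module, while those of the target are one-dimensional. So the image has the
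single weight $\gamma$. It is therefore killed by all $e_i$ and equals $\C v_\Lambda$. Hence
$E=F\otimes v_\Lambda$. This subspace lies in every nonzero submodule and generates
$F\otimes V(\Lambda)$, which proves irreducibility.

The average of the weights of $E$ is $\Lambda$. Thus $E$ determines $\Lambda$ and the action of
$U^{\ge0}$ on $F$. Finally, on a finite-dimensional module $f_i$ is determined by $e_i$ and
$K_i$.
\end{proof}

Let $T_i=T''_{i,1}$ be the braid automorphisms of [Lu]. They also act on integrable modules.
We need the following known facts ([Lu, Chapters 37--40], [LS], [B], [Ki], [T, Section 2]).

\begin{prop}\label{braid}
Let $s_{i_1}\cdots s_{i_l}$ be a reduced word, and put $S_+=T_{i_1}\cdots T_{i_l}$ and
$S_-=T_{i_1}^{-1}\cdots T_{i_l}^{-1}$.

(a) The subalgebras $S_+(U^{\le0})$ and $S_-(U^{\ge0})$ are right coideals; that is, each of
them, say $A$, satisfies $\Delta A\subset A\otimes U$.

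(b) Let $S=S_\pm$. The ordered monomials in the root vectors of the word, taken in increasing
or in decreasing order, form a basis of $U^+\cap S(U^{\le0})$. The $q$-commutator of two root
vectors lies in the algebra generated by those strictly between them. Multiplication identifies
$U^+$ with the tensor product, in either order, of $U^+\cap S(U^{\le0})$ and
$U^+\cap S(U^{\ge0})$. The same holds with positive and negative parts interchanged.
\end{prop}

Let $\tau$ be the diagram automorphism $i\mapsto i+1$. Put
$$T=T_1\tau,\qquad T'=T_1^{-1}\tau,\qquad\omega=s_1\tau,\qquad
y_j=T^{j-1}(e_1),\qquad\beta_j=\omega^{j-1}\alpha_1\quad(j\in\Z).$$
Then $y_j$ has degree $\beta_j$, and
$$\beta_{rn+i}=\alpha_1+\dots+\alpha_i+r\delta\qquad(1\le i\le n,\ r\in\Z).$$
These are all the roots of charge $1$, and $\omega$ permutes the positive roots of charge $0$.
We have $y_j\in U^+$ for $j>0$ and $y_j\in K_{\beta_j}U^-$ for $j\le0$; in particular
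$y_0=-K_0^{-1}f_0$. Each $y_j$ is locally nilpotent on integrable modules.

For an interval $J\subset\Z$ let $\N_J$ be the algebra generated by the $y_j$ with $j\in J$, and
put $\N=\N_\Z$. Apply Proposition \ref{braid} to the words $s_1s_2s_3\cdots$ and
$s_0s_{-1}s_{-2}\cdots$, and shift by powers of $T$. We find that the increasing monomials form
a basis of $\N_J$, as do the decreasing ones, and that
\begin{equation}\label{LS}
y_iy_j-q^{(\beta_i,\beta_j)}y_jy_i\in\N_{(i,j)}\qquad(i<j).
\end{equation}
Moreover $\N_{>0}U^0$, $\N_{\le0}U^0$ and hence $\mathcal A=\N U^0$ are right coideal
subalgebras. So if $a$ is a weight vector killed by all $y_j$, then
\begin{equation}\label{act}
X(a\otimes u)=q^{\langle\wt a,\deg X\rangle}\,a\otimes Xu\qquad
\text{for homogeneous }X\in\N.
\end{equation}

For $r\ge1$ put $h_r=\hgt\beta_r+\frac12$. Note that $\hgt\beta_{1-j}=-\hgt\beta_j$. The set
$\omega^rQ^+$ is generated by the $\beta_j$ with $j>r$, the $-\beta_j$ with $j\le r$, and the
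positive roots of charge $0$. Hence
\begin{equation}\label{cone}
\hgt\gamma-h_r\chi(\gamma)\ge\tfrac12\hgt(\omega^{-r}\gamma)\qquad(\gamma\in\omega^rQ^+).
\end{equation}
Letting the length of the word tend to infinity in Proposition \ref{braid}(b), we obtain graded
subspaces $H^\pm\subset U^\pm$ of charges $\le0$, containing $1$, such that
$$U^+=H^+\otimes\N_{>0},\qquad U^{\le0}=H^-\otimes\N_{\le0}U^0 .$$

\begin{lem}\label{verma}
Let $\W=U\otimes_{\mathcal A}\C w$, where $w$ has weight $\varpi$ and is killed by all $y_j$.

(a) Multiplication $H^-\otimes H^+\otimes\mathcal A\to U$ is bijective. In particular the
charges of $\W$, measured from $w$, are $\le0$, and the part $\W_0$ of charge $0$ is killed by
all $y_j$.

(b) For every module $X$ the natural map $U\otimes_{\mathcal A}(\C w\otimes X)\to\W\otimes X$ is
an isomorphism.
\end{lem}

\begin{proof}
Part (a) follows from the triangular decomposition, since $U^+$ and $U^-$ commute modulo terms
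of smaller length. In (b) the inverse is
$Zw\otimes u\mapsto\sum Z_{(1)}\otimes(w\otimes\mathsf S(Z_{(2)})u)$, where $\mathsf S$ is the
antipode. It is well defined because $\mathcal A$ is a right coideal.
\end{proof}

\begin{rem}\label{mirror}
Choose an automorphism of $\C$ sending $q$ to $q^{-1}$. There is a semilinear automorphism of
$U$ with $e_i\mapsto f_{1-i}$, $f_i\mapsto e_{1-i}$ and $K_i\mapsto K_{1-i}$. It conjugates $T$
and $T'$ to their inverses, preserves charges, and maps $\N_JU^0$ onto $\N_{1-J}U^0$. It
interchanges highest and lowest weight modules. Thus every statement below that does not
involve the coproduct has a {\em mirror image}, which we use freely.
\end{rem}

\section{Relations of extremal vectors in integrable modules}

In this section we show that every nonzero integrable module contains a vector whose relations
under $\N$ are those of two extremal vectors.

For $b\in\Z$ put $w_b=\omega^b\tau^{-b}$, an element of the Weyl group. For dominant $\lambda$
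and $\mu$ choose extremal vectors
$$u_\lambda^a\in V(\lambda)\text{ of weight }w_a\lambda,\qquad
v_\mu^b\in V(-\mu)\text{ of weight }-w_b\mu,$$
obtained by applying $w_a$ and $w_b$ to the generating vectors. Twisting by $T$ or $T'$ shifts
the upper indices by one and rotates $\lambda$ and $\mu$. The degrees of $V(-\mu)$ lie in
$\deg v_\mu^b+\omega^bQ^+$ for each $b$. Therefore $y_jv_\mu^b=0$ for $j\le b$, and likewise
$y_ju_\lambda^a=0$ for $j>a$. Up to nonzero scalars,
$$v_\mu^{b+1}=y_{b+1}^{\mu_{b+1}}v_\mu^b,\qquad u_\lambda^{a-1}=y_a^{\lambda_a}u_\lambda^a .$$
Let $k=\lev\mu$ and $r\geq0$. The formula for $\beta_j$ gives
\begin{equation}\label{pair}
\langle\wt v_\mu^b,\beta_{b-nr}\rangle=kr+\mu_b,\qquad
\langle\wt v_\mu^b,\beta_{b-nr-i}\rangle\le k(r+1)\quad(0\le i<n).
\end{equation}

We first recall the situation at $q=1$. Let $\mathfrak n$ be the positive part of
$\widehat{\mathfrak{sl}}_{n+1}$, with $e_0=E_{n+1,1}t$. Put $\bar y_{rn+i}=E_{1,i+1}t^r$ and
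$Y_i(x)=\sum_{r\ge0}\bar y_{rn+i}x^r$ for $1\le i\le n$. The $\bar y_j$ commute.

\begin{thm}[{[P1], [P2]; cf. [FJLMM]}]\label{primc}
Let $\bar v$ be a lowest weight vector of the irreducible
$\widehat{\mathfrak{sl}}_{n+1}$-module of lowest weight $-\mu$, where $\mu$ is dominant of level
$k$. The annihilator of $\bar v$ in $\C[\bar y_1,\bar y_2,\dots]$ is generated by the
coefficients of all products $Y_{i_1}(x)\cdots Y_{i_{k+1}}(x)$ and by the monomials of degree
$\mu_1+\dots+\mu_i+1$ in $\bar y_1,\dots,\bar y_i$, for $1\le i\le n$.
\end{thm}

This is often stated as follows: the vectors $\prod\bar y_j^{c_j}\bar v$ with
$c_j+\dots+c_{j+n}\le k$ and $c_1+\dots+c_i\le\mu_1+\dots+\mu_i$ $(i\le n)$ are linearly
independent. That form implies ours. Indeed, a monomial of degree $k+1$ in $n+1$ consecutive
variables is the lexicographically smallest term of one of the listed coefficients, so these
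monomials span the quotient by the listed relations.

Now let $r\ge1$, $b=nr$ and $k=\lev\mu$. Let $I(\mu,b)$ be the left ideal of $U^+$ generated by
\begin{itemize}
\item[(i)] $y_1,\dots,y_b$;
\item[(ii)] the elements $Xe_0^s$, where $s\ge0$ and $X$ is a monomial in $e_1,\dots,e_n$
containing $e_1$ more than $s+k$ times;
\item[(iii)] the monomials of degree $\mu_{b+1}+\dots+\mu_{b+i}+1$ in $y_{b+1},\dots,y_{b+i}$,
for those $i\le n$ with $\mu_{b+1}+\dots+\mu_{b+i}<k$.
\end{itemize}

\begin{lem}\label{kill}
Let $m$ be a weight vector of an integrable module. Suppose that $y_jm=0$ for $0\le j\le b$ and
that $\langle\wt m,\beta_0\rangle<(k+1)r$. Then the elements (ii) annihilate $m$.
\end{lem}

\begin{proof}
Since $f_0m=0$ and $\beta_0=-\alpha_0$, we have $e_0^sm=0$ for $s\ge(k+1)r$. Suppose that
$s<(k+1)r$, and expand $Xe_0^s$ in $H^+\otimes\N_{>b}\otimes\N_{(0,b]}$. Its charge exceeds $k$.
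So a term with trivial last factor would contain at least $k+1$ factors $y_j$ with $j>b$. Each
of them contains $\alpha_0$ at least $r$ times in its degree, which is impossible. Thus
$Xe_0^s\in\sum_{0<j\le b}U^+y_j$.
\end{proof}

\begin{prop}\label{pres}
If $\mu_b<r$, then $I(\mu,b)=U^+\Ann_{\N_{>0}}v_\mu^b$.
\end{prop}

\begin{proof}
Write $I=I(\mu,b)$ and $v=v_\mu^b$. The elements (i) and (iii) kill $v$ for reasons of degree.
The elements (ii) kill $v$ by \eqref{pair} and Lemma \ref{kill}.

We claim that $I$ kills $w\otimes v\in\W\otimes V(-\mu)$. For (i) and (iii) use \eqref{act}. The
coproduct of an element (ii) is a combination of terms $X'e_0^{s'}K\otimes X''e_0^{s''}$. If the
first factor has positive charge it kills $w$, and otherwise the second factor is again of the
form (ii). This proves the claim. By Lemma \ref{verma} we obtain a surjection
\begin{equation}\label{surj}
U^+/I\longrightarrow H^+\otimes\N_{>0}v=U^+/U^+\Ann_{\N_{>0}}v .
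\end{equation}

To see that it is bijective we specialize. Over $\mathbb Q[q]_{(q-1)}$ the algebra $U^+$ and the
module $V(-\mu)$ have forms that reduce to their classical counterparts, and $y_j$ reduces to
$\pm\bar y_j$. Let $\bar I\subset U(\mathfrak n)$ be generated by the reductions of (i)--(iii),
and let $\bar v$ be the reduction of $v$. Ranks cannot increase under reduction. Hence, in each
degree,
$$\dim U^+/I\le\dim U(\mathfrak n)/\bar I,\qquad\dim\N_{>0}v\ge\dim\C[\bar y_j]\bar v .$$
Also $H^+$ has the same character as the enveloping algebra of the part of $\mathfrak n$ of
charge $\le0$. So it suffices to show that $\bar I$ contains the annihilator of $\bar v$ in
$\C[\bar y_j]$. By Theorem \ref{primc}, shifted by $t^r$, we need only show that $\bar I$
contains the coefficients of the products of $k+1$ series $Y_i(x)$. (The monomials omitted in
(iii) are the lowest coefficients of these products modulo (i).)

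Let $\xi_1,\dots,\xi_n,\eta$ be formal variables, and put $X_\xi=\sum\xi_iE_{1,i+1}$. Block
Gaussian elimination gives
$$(1+X_\xi)(1+\eta tE_{n+1,1})=g\cdot\bigl(1+(1+\xi_n\eta t)^{-1}X_\xi\bigr),$$
where $g$ is block lower triangular for the partition $(1,n)$ and $g\equiv1$ modulo $\eta t$.
Thus in $U(\mathfrak n)[[\xi,\eta]]$ we have
$$\exp\Bigl(\sum_i\xi_iY_i(-\xi_n\eta)\Bigr)=g^{-1}\exp(X_\xi)\exp(\eta e_0),$$
and $g^{-1}$ involves only charges $\le0$. The part of charge $k+1$ on the right side has its
coefficients in $\bar I$, by (ii). On the left side it is
$(\sum\xi_iY_i(-\xi_n\eta))^{k+1}/(k+1)!$. Comparing coefficients of $\eta$ and $\xi$ completes
the proof.
\end{proof}

This has two consequences.

\begin{coro}\label{garland}
Let $m$ be a weight vector of an integrable module, let $r\ge1$ and $k\ge0$, and put $b=c+nr$.
If $y_jm=0$ for $c\le j\le b$ and $\langle\wt m,\beta_c\rangle<(k+1)r$, then
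$\Ann_{\N_{>b}}v^b_{k\Lambda_{b+1}}$ annihilates $m$.
\end{coro}

\begin{proof}
Twisting by a power of $T$, we may take $c=0$. For $\mu=k\Lambda_{b+1}$ we have $\mu_b=0$, and
there are no elements (iii). Now apply Lemma \ref{kill} and Proposition \ref{pres}.
\end{proof}

\begin{coro}\label{step}
Suppose that $\mu_{b+1}>0$, and put $\mu'=\mu-\Lambda_{b+1}+\Lambda_{b+2}$. Then
$$\Ann_{\N_{>b}}v^b_{\mu'}=\Ann_{\N_{>b}}v^b_\mu+\N_{>b}\,y_{b+1}^{\mu_{b+1}}.$$
\end{coro}

\begin{proof}
After twisting we may take $b=nr$ with $r>\lev\mu$. By definition
$I(\mu',b)=I(\mu,b)+U^+y_{b+1}^{\mu_{b+1}}$. Since $U^+$ is free over $\N_{>0}$, Proposition
\ref{pres} gives the desired identity with $\N_{>0}$ in place of $\N_{>b}$. Now
$\N_{>0}=\N_{>b}\oplus G$ with $G=\sum_{0<j\le b}\N_{>0}y_j$. The left ideal $G$ kills both
vectors, and $Gy_{b+1}\subset G$ by \eqref{LS}. Reduce modulo $G$.
\end{proof}

\begin{de}
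Let $a\le b$. A nonzero weight vector $m$ has {\em type} $(\lambda,a;\mu,b)$ if it is killed by
$$\Ann_{\N_{\le a}}u_\lambda^a,\qquad y_j\ \ (a<j\le b),\qquad\Ann_{\N_{>b}}v_\mu^b .$$
Equivalently, $m$ is killed by $\Ann_{\N_{\le b}}u_\lambda^a$ and by $\Ann_{\N_{>a}}v_\mu^b$.
The interval $(a,b]$ is the {\em gap}, and $\varpi=\wt m-\wt u_\lambda^a-\wt v_\mu^b$ is the
{\em excess}.
\end{de}

For a weight $\nu$ put $\sigma(\nu)=\sum_{j=1}^n\langle\nu,\beta_j\rangle$. On weights of level
zero $\sigma$ is $\omega$-invariant, and
$\sigma(\Lambda_1-\Lambda_2)=\sigma(\Lambda_{-1}-\Lambda_0)=1$.

\begin{lem}\label{alt}
Let $m$ have type $(\lambda,a;\mu,b)$, and put $m'=y_{b+1}^{\mu_{b+1}}m$.

(a) If $m'\ne0$, then $m'$ has type $(\lambda,a;\mu,b+1)$ and the same excess.

(b) If $m'=0$, then $m$ also has type $(\lambda,a;\mu',b)$, with $\mu'$ as in Corollary
\ref{step}, and $\sigma(\varpi)$ decreases by $1$.

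The mirror statements hold for $y_a^{\lambda_a}m$, with $\lambda'=\lambda-\Lambda_a+\Lambda_{a-1}$.
\end{lem}

\begin{proof}
Let $R\in\Ann_{\N_{\le b}}u_\lambda^a$ be homogeneous. By \eqref{LS} we have
$Ry_{b+1}=q^sy_{b+1}R+R'$ for some $s\in\Z$ and $R'\in\N_{\le b}$. Since
$y_{b+1}u_\lambda^a=0$, also $R'u_\lambda^a=0$. Hence $y_{b+1}$ preserves the space of vectors
killed by $\Ann_{\N_{\le b}}u_\lambda^a$, and $m'$ lies in this space. If $X\in\N_{>a}$ kills
$v_\mu^{b+1}$, then $Xy_{b+1}^{\mu_{b+1}}$ kills $v_\mu^b$, so $Xm'=0$. This proves (a).

Part (b) follows from Corollary \ref{step}, because
$\wt v^b_{\mu'}-\wt v_\mu^b=\omega^b(\Lambda_1-\Lambda_2)$. In the mirror case the
corresponding difference is $\omega^a(\Lambda_{-1}-\Lambda_0)$.
\end{proof}

Call a vector $m=m_{r_0}$ of type $(\lambda,-r_0;\mu,r_0)$, with $r_0\ge1$, {\em regular} if all
the vectors
$$m_{r+1}=y_{-r}^{\lambda_{-r}}\,y_{r+1}^{\mu_{r+1}}\,m_r\qquad(r\ge r_0)$$
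are nonzero.

\begin{thm}\label{exist}
Every nonzero integrable module contains a regular vector.
\end{thm}

\begin{proof}
Start with any nonzero weight vector, and apply in turn the largest powers of
$y_0,y_1,\dots,y_n$ that do not kill it. By \eqref{LS} the resulting vector is killed by
$y_0,\dots,y_n$. Corollary \ref{garland} and its mirror image, with $r=1$ and $k$ large, show
that it has a type $(\lambda,-1;\mu,n)$.

Among all types occurring in the module, choose one with $\lev\lambda+\lev\mu$ minimal, and put
$k_+=\lev\lambda$ and $k_-=\lev\mu$. Case (b) of Lemma \ref{alt} lowers $\mu_{b+1}$, so it cannot
occur indefinitely with $b$ fixed. We can therefore enlarge the gap in both directions without
changing $k_\pm$.

Consider any vector $m$ of a type with these levels and with $a\le-n$ and $b\ge n$. We claim that
its excess satisfies
\begin{equation}\label{bound}
\langle\varpi,\beta_c\rangle\ge-k_+-k_-\qquad(a<c\le b).
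\end{equation}
First let $a<c\le a+n$, and put $r=\lfloor(b-c)/n\rfloor\ge1$. Then
$\langle\wt m,\beta_c\rangle\ge k_-r$. If $k_-=0$, this holds because $y_cm=0$. If $k_->0$ and
the inequality failed, Corollary \ref{garland} would give $m$ a type of levels $k_+$ and
$k_--1$, contrary to minimality. Also $\langle\wt u_\lambda^a,\beta_c\rangle\le k_+$, and
$\langle\wt v_\mu^b,\beta_c\rangle\le k_-(r+1)$ by \eqref{pair}. This proves \eqref{bound} for
such $c$, and the mirror argument proves it for $b-n<c\le b$. Since
$\beta_{c+n}=\beta_c+\delta$, the left side of \eqref{bound} is an affine function on each
residue class modulo $n$. The claim follows.

By \eqref{bound} the integer $\sigma(\varpi)$ is bounded below. Choose $m$ and its type so that
it is minimal. Then neither case (b) of Lemma \ref{alt} nor its mirror image ever occurs as we
enlarge the gap. Enlarging it to an interval $(-r_0,r_0]$ gives a regular vector.
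\end{proof}

\section{Factorization and classification of irreducible integrable modules}

In this section we show that a regular vector gives rise to a factorization of the module, and
we deduce the classification. Fix dominant $\lambda$ and $\mu$, and put
$$P=V(\lambda)\otimes V(-\mu),\qquad p_r=u_\lambda^{-r}\otimes v_\mu^r\quad(r\ge1).$$
A {\em homogeneous tensor} is a nonzero vector $z=u\otimes v$ with $u$ and $v$ homogeneous. We
define its energy, its charge and its $r$-th defect by
\begin{gather*}
E(z)=\hgt\deg v-\hgt\deg u,\qquad\chi(z)=\chi(\deg u+\deg v),\\
D_r(z)=E(z)-E(p_r)-h_r\bigl(\chi(z)-\chi(p_r)\bigr).
\end{gather*}
By \eqref{cone} and its mirror image,
\begin{equation}\label{defect}
D_r(z)\ge0,\quad\text{with equality only for }z\in\C p_r.
\end{equation}
A homogeneous element $X$ of $U^{\ge0}$ or $U^{\le0}$ raises the energy by at most $|X|$. If
$X^\pm$ are homogeneous elements of $U^\pm$, each possibly multiplied by a monomial in the
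$K_i^{\pm1}$, then for some $c\ne0$
\begin{equation}\label{lead}
X^-X^+(u\otimes v)=c\,X^-u\otimes X^+v+(\text{terms of smaller energy}).
\end{equation}
In particular, by \eqref{defect}, $y_{-r}^{\lambda_{-r}}y_{r+1}^{\mu_{r+1}}p_r$ is a nonzero
multiple of $p_{r+1}$.

\begin{lem}\label{ann}
Every vector of type $(\lambda,-r;\mu,r)$ is killed by $\Ann_\N p_r$.
\end{lem}

\begin{proof}
Write $u=u_\lambda^{-r}$ and $v=v_\mu^r$. Let $J$ be the left ideal of $\N$ generated by
$\Ann_{\N_{\le0}}u$ and $\Ann_{\N_{>0}}v$. It suffices to prove that $J=\Ann_\N p_r$.

On $u\otimes v_\mu^0$ the algebra $\N_{\le0}$ acts through the first factor, since $v_\mu^0$ is a
lowest weight vector. On $u\otimes V(-\mu)$ the algebra $\N_{>0}$ acts through the second factor,
by the coideal property. Both statements hold up to scalars that depend only on the degree. So
$u\otimes v_\mu^0$ has type $(\lambda,-r;\mu,0)$, and by Lemma \ref{alt}(a) the vector $p_r$ has
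type $(\lambda,-r;\mu,r)$. Thus $Jp_r=0$.

Choose homogeneous $X_i^-\in\N_{\le0}$ and $X_j^+\in\N_{>0}$ such that the $X_i^-u$ and the
$X_j^+v$ are bases of $\N_{\le0}u$ and $\N_{>0}v$. Homogeneous elements $X^-\in\N_{\le0}$ and
$X^+\in\N_{>0}$ commute up to a scalar, modulo products with smaller $|X^-|+|X^+|$. By induction
the $X_i^-X_j^+$ therefore span $\N/J$. By \eqref{lead} the vectors $X_i^-X_j^+p_r$ are linearly
independent.
\end{proof}

The next two lemmas use Kashiwara's description of Demazure modules [K1]: for a reduced word
$w=s_{i_1}\cdots s_{i_l}$, the $U^-$-submodule of $V(-\mu)$ generated by the extremal vector of
weight $-w\mu$ is spanned by the vectors $e_{i_1}^{c_1}\cdots e_{i_l}^{c_l}v_\mu^0$. Hence the
spaces $U^-v_\mu^b$ increase to $V(-\mu)$, both as $b\to\infty$ and as $b\to-\infty$.

\begin{lem}\label{near}
For every $C$ there is a $c$ such that, for $r>c$, every homogeneous tensor $z$ with
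$D_r(z)\le C$ lies in $\N p_{r-c}$.
\end{lem}

\begin{proof}
By Proposition \ref{braid}(b) we have $U^-v_\mu^{-c}=\N_{(-c,0]}v_\mu^{-c}$. Choose $c$ so that
this space contains all vectors whose degree has height at most $2C$, for $\mu$ and for all its
rotations. Choose it also so that the mirror condition holds for $\lambda$.

Let $z=u\otimes v$. Twisting by $T^r$ and using \eqref{cone}, we get $v=X^+v_\mu^{r-c}$ with
$X^+\in\N_{>0}$. Likewise $u=X^-u_\lambda^{c-r}$ with $X^-\in\N_{\le0}$. By \eqref{lead},
$X^-X^+p_{r-c}$ is a nonzero multiple of $z$ plus tensors of the same charge and smaller energy.
These have smaller defect, and we conclude by induction.
\end{proof}

We next show that modes far from the origin suffice to reach the extremal vectors. For $l\ge1$
put
$$G_l^+=U^+\cap T'^{\,l}(U^{\ge0}),\qquad G_l^-=U^-\cap T'^{-l}(U^{\le0}).$$
By Proposition \ref{braid}(a), $G_l^\pm U^0$ is a right coideal. So by \eqref{cone} and its
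mirror image, the coproduct of an element of $G_l^\pm$ is a sum of homogeneous terms
$Y'\otimes Y''$ with
\begin{equation}\label{tail}
|Y'|\ge h_l\,\chi(Y').
\end{equation}

\begin{lem}\label{reach}
Let $\phi$ be a linear form on a homogeneous component $V_\gamma$ of $V(-\mu)$. For all large $r$
there is a homogeneous $Y\in G_l^+$ with $Yv=\phi(v)v_\mu^r$ for $v\in V_\gamma$. The mirror
statement holds for $V(\lambda)$, $G_l^-$ and $u_\lambda^{-r}$.
\end{lem}

\begin{proof}
It suffices to show that for large $r$ we have $v_\mu^r\in G_l^+v$ for all nonzero
$v\in V_\gamma$. Once $V_\gamma\subset U^-v_\mu^r$, the nondegeneracy of the contravariant form
gives $v_\mu^r\in U^+v$ for all such $v$. Applying this to the twist by $T'^{\,l}$, we get
$v_\mu^r\in T'^{\,l}(U^{\ge0})v$ for large $r$.

By Proposition \ref{braid}(b), $T'^{\,l}(U^{\ge0})$ is spanned by products $ZY$, where
$Y\in G_l^+$ and $Z\in U^{\le0}$ has as its degree a sum of roots $-\beta_j$ with $1\le j\le l$.
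For $r\ge l$, adding a nonempty sum of these $\beta_j$ to $\deg v_\mu^r$ does not give a degree
of $V(-\mu)$, by \eqref{cone}. So only the terms with $Z\in U^0$ contribute.
\end{proof}

We can now prove our analogue of Li's factorization theorem.

\begin{thm}\label{factor}
Let $M$ be a $U$-module generated by a regular vector $m$ of type $(\lambda,-r_0;\mu,r_0)$. Then
there are an irreducible module $L$ whose charges are bounded above, a nonzero vector
$\bar w\in L$ killed by all $y_j$, and a homomorphism
$$M\longrightarrow L\otimes V(\lambda)\otimes V(-\mu),\qquad m\mapsto\bar w\otimes p_{r_0}.$$
\end{thm}

\begin{proof}
Form $\W$ as in Lemma \ref{verma}, with $\varpi$ the excess of $m$. The ideal $\Ann_\N p_{r_0}$
is homogeneous. So by \eqref{act} and Lemma \ref{ann} there is an $\mathcal A$-linear map
$\N(w\otimes p_{r_0})\to M$ sending $w\otimes p_{r_0}$ to $m$. By Lemma \ref{verma}, the
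submodule $U(w\otimes p_{r_0})$ of $\W\otimes P$ is induced from $\N(w\otimes p_{r_0})$. Hence
$$M=U(w\otimes p_{r_0})/\K$$
for a submodule $\K$ of $\W\otimes P$.

Let $\W'$ be the submodule of $\W$ spanned by the components of $\K$. It suffices to prove that
$w\notin\W'$. For then we may take for $L$ the quotient of $\W$ by a maximal submodule containing
$\W'$. Put
$$\I=\{a\in\W_0\mid a\otimes p_r\in\K\text{ for all large }r\}.$$
This space is a sum of weight spaces. Since $m$ is regular, $w\notin\I$. We shall prove that
$\W'\cap\W_0\subset\I$.

By \eqref{act} and Lemma \ref{near} we have the following property.

\medskip
$(*)$ Given $a\in\I$ and $C$, for all large $r$ we have $a\otimes z\in\K$ for every homogeneous
tensor $z$ with $D_r(z)\le C$.

\medskip
{\bf Claim 1:} {\em $\I$ is stable under the homogeneous elements $Z\in U^\pm$ of charge $0$.}

We use induction on $|Z|$. Let $a\in\I$ be a weight vector, and write
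$Z(a\otimes p_r)=\sum Z'a\otimes Z''p_r$. A term with $\chi(Z')>0$ vanishes. A term with
$\chi(Z'')>0$ vanishes by \eqref{defect} as soon as $h_r>|Z|$. The term with $|Z'|=|Z|$ is a
nonzero multiple of $Za\otimes p_r$. In each remaining term $Z'a\in\I$ by induction, and
$Z''p_r$ is a sum of tensors of defect at most $|Z|$. These terms lie in $\K$ for large $r$, by
$(*)$. So $Za\in\I$.

\medskip
{\bf Claim 2:} {\em Let $y=\sum a_i\otimes z_i\in\K$ be a weight vector, where the $z_i$ belong
to the tensor product of homogeneous bases of $V(\lambda)$ and $V(-\mu)$. If $a_i\in\W_0$, then
$a_i\in\I$.}

Suppose not. Among the indices with $a_i\in\W_0\setminus\I$, let $i=1$ be one for which $E(z_i)$
is maximal, and write $z_1=u\otimes v$. Let $-d_i\le0$ be the charge of $a_i$, so that
$\chi(z_i)=\chi(z_1)+d_i$. Choose $C\ge0$ with $E(z_i)\le E(z_1)+C$ for all $i$, and choose $l$
with $h_l>C$.

For large $r\geq l$, Lemma \ref{reach} gives homogeneous $Y^\pm\in G_l^\pm$ with
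$Y^-u=u_\lambda^{-r}$ and $Y^+v=v_\mu^r$, which kill the other basis vectors of the degrees of
$u$ and $v$ respectively. The vector $Y^-Y^+y\in\K$ is a sum of terms $Y'a_i\otimes Y''z_i$.
Here $Y'=Y'^-Y'^+$, where $Y'^\pm$ is a left factor of $\Delta Y^\pm$. Put
$|Y'|=|Y'^-|+|Y'^+|$.

Consider a nonzero term. Then $\chi(Y')\le d_i$, and $Y''z_i$ is a sum of tensors of defect at
most
$$E(z_i)-E(z_1)-|Y'|-h_r\bigl(d_i-\chi(Y')\bigr).$$
This number is nonnegative by \eqref{defect}. Since $h_r>C$, it follows that
$$\chi(Y')=d_i\qquad\text{and}\qquad|Y'|\le E(z_i)-E(z_1)\le C.$$
Now \eqref{tail} gives $\chi(Y'^\pm)\le0$. Therefore $d_i=0$ and $\chi(Y'^\pm)=0$.

If $a_i\in\I$, then $Y'a_i\in\I$ by Claim 1. As $|Y'|\le C$, these vectors lie in a
finite-dimensional subspace of $\I$ that does not depend on $r$. By $(*)$ all such terms lie in
$\K$ for large $r$.

If $a_i\notin\I$, then $E(z_i)\le E(z_1)$. This forces $E(z_i)=E(z_1)$ and $|Y'|=0$, and
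$Y''z_i$ has defect $0$. By \eqref{defect}, \eqref{lead} and the choice of $Y^\pm$, the only
contribution is from $i=1$, and it is a nonzero multiple of $a_1\otimes p_r$.

Thus $a_1\otimes p_r\in\K$ for all large $r$, which contradicts $a_1\notin\I$. This proves Claim
2 and the theorem.
\end{proof}

It remains to exclude the case in which both $\lambda$ and $\mu$ are nonzero. We use the
following result of Beck and Nakajima [BN, Section 6]. The level zero part of the modified
algebra $\dot U$ has two-sided ideals $J_\nu$, indexed by the dominant weights $\nu$ of
$\mathfrak{sl}_{n+1}$, with three properties. Each $J_\nu$ is spanned by a subset of the
canonical basis. It contains the idempotents of all weights whose dominant conjugate is not
$\le\nu$. Finally, $\bigcap_\nu J_\nu=0$.

\begin{lem}\label{deep}
If $\lambda\ne0$ and $\mu\ne0$, then $\bigcap_rUp_r=0$.
\end{lem}

\begin{proof}
Choose $i$ and $j$ with $\lambda_i>0$ and $\mu_j>0$. Then $P$ embeds in
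$$V(\lambda-\Lambda_i)\otimes V(\Lambda_i)\otimes V(-\Lambda_j)\otimes V(-\mu+\Lambda_j),$$
and $p_r$ goes to a tensor product of extremal vectors. So it suffices to treat
$\lambda=\Lambda_i$ and $\mu=\Lambda_j$.

In this case $P$ has level zero. It is the quotient of a left ideal of $\dot U$, generated by an
idempotent, by the span of a subset of the canonical basis [Lu, Theorem 25.2.1]. It follows that
$\bigcap_\nu J_\nu P=0$. Each $J_\nu P$ is a submodule containing all but finitely many weight
spaces of $P$. Since $\chi(p_r)\to\infty$, it contains $p_r$ for large $r$.
\end{proof}

Our main result now follows.

\begin{thm}\label{main}
Let $q$ be transcendental and $n\ge1$. Every irreducible integrable
$U_q(\widehat{\mathfrak{sl}}_{n+1})$-module is isomorphic to $F\otimes V(\Lambda)$ or to
$F\otimes V(-\Lambda)$, where $F$ is a finite-dimensional irreducible module and $\Lambda$ is
dominant. All these modules are irreducible and integrable, and each determines $\pm\Lambda$ and
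the isomorphism class of $F$.
\end{thm}

\begin{proof}
The last assertion is Theorem \ref{irr}. Let $M$ be irreducible and integrable. By Theorems
\ref{exist} and \ref{factor} there is an embedding $M\to L\otimes P$ with
$m\mapsto\bar w\otimes p_{r_0}$. It sends $m_r$ to a nonzero multiple of $\bar w\otimes p_r$.
Each $m_r$ generates $M$, so $\bar w\otimes p_{r_0}\in L\otimes Up_r$. Thus $p_{r_0}\in Up_r$ for
all $r\ge r_0$. By Lemma \ref{deep}, $\lambda=0$ or $\mu=0$, and so $P=V(\pm\Lambda)$ for a
dominant $\Lambda$.

The components of $M$ span $L$. Let $U_i$ be the subalgebra generated by $e_i$, $f_i$ and
$K_i^{\pm1}$. The components of a finite-dimensional $U_i$-submodule of $M$ span a
finite-dimensional $U_i$-submodule of $L$. Therefore $L$ is integrable.

The set of weights of $L$ is invariant under the affine Weyl group, and its charges are bounded
above. At nonzero level, translations would make the charges unbounded. So $L$ has level zero.
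Its weights then form an $S_{n+1}$-stable set of weights of $\mathfrak{sl}_{n+1}$ whose first
coordinates are bounded above, and such a set is finite.

Take a maximal weight of $L$. By the triangular decomposition of $U$ in the Drinfeld generators
(see [B], [CP2]), its weight space is an irreducible module for the commutative algebra generated
by the Cartan loop generators. That algebra has countable dimension, so the weight space is
one-dimensional. Hence $L$ is an integrable highest weight module in the loop sense, and such
modules are finite-dimensional [CP3, Section 4]. By Theorem \ref{irr}, $L\otimes V(\pm\Lambda)$ is
irreducible, and so it equals $M$.
\end{proof}

A nonzero finitely generated module has an irreducible quotient, so we also obtain:

\begin{coro}
Every irreducible integrable $U$-module of level zero is finite-dimensional, and every nonzero
finitely generated integrable $U$-module of level zero has a nonzero finite-dimensional
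quotient. Every irreducible integrable $U$-module of nonnegative level is locally finite over
$U^{\ge0}$.
\end{coro}

\begin{rem}
The proof of Theorem \ref{irr} applies without change to every untwisted affine type. The main
obstacle to extending Theorem \ref{main} is Corollary \ref{step}. It says that imposing one more
relation on an extremal vector yields the relations of another extremal vector of the same
level. We know no substitute for this outside type $A$.
\end{rem}

\end{document}
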